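\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\newcommand{\Zb}{\overline{Z}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Cluster Algebras, Sextic Letters, and the Complete Alphabet\\ of the Four-Point Energy Correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the complete symbol alphabet of the leading-order collinear four-point energy correlator in $\mathcal{N}=4$ SYM theory, with its letters of degree 1, 2, 3 and 6, from one cluster seed and one infinite mutation sequence, up to permutations of the detectors. The $\cX$-coordinates of the seed are signed monomials in the squared distances between detectors, and the construction produces no letters outside the alphabet.
\end{abstract}

\maketitle

\section{Introduction}

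Cluster algebras organize the symbol letters of many amplitudes in $\mathcal{N}=4$ super-Yang-Mills (SYM) theory~\cite{Golden}, and of a growing list of Feynman integrals and form factors~\cite{CHP,ADP,HeLiu}. Rational letters come from finite mutation sequences, and letters containing square roots come from infinite ones~\cite{DFGK,ALS,HP,Herderschee}.

The four-point energy correlator E${}^4$C requires more than square roots. At leading order in the collinear limit~\cite{CMSYZ}, its letters have degree 1, 2, 3 and 6 over the squared distances between the detectors. Kaufman, Spradlin, Volovich and Yan~\cite{KSVY} recently found a quiver $Q_3$ whose asymptotic coefficients contain every factor of the degree-3 letters. These coefficients also contain differences of cubic roots, which are not letters of the correlator. The same authors asked for a cluster algebra, possibly containing $Q_3$, that encodes the letters of all four degrees. They also proposed quivers $Q_n$ as a source of roots of degree $n$.

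In this paper we answer their question. We first solve the mutation sequence of $Q_n$ for every $n$, and show that joining $Q_n$ to $Q_{n'}$ through a node gives letters of degree $nn'$. We then exhibit a quiver with 15 mutable nodes, containing $Q_3$, whose letters generate exactly the E${}^4$C alphabet once the detectors are permuted. We end by proving that $Q_3$ alone cannot do this, by relating our quiver to cuts of the integrand, and by showing that the degree-6 roots found at five points~\cite{HJYZ} are also governed by $Q_3$.

Several of our tools are known. The recursion of $Q_n$ is the type $A$ Q-system, whose integrability and Hankel determinant solution are treated in~\cite{DFK,GSV}; we derive the form we need. Quivers of this type are joined in the same way in the study of $\mathcal{N}=2$ gauge theories~\cite{ACCERV,SS}. Limits of $\cX$-coordinates were used as quadratic letters in~\cite{Herderschee}. Our contribution is the seed for the E${}^4$C, the exact match of alphabets, and the results of the discussion section.

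\section{Roots of Any Degree from Cluster Algebras}

The quiver $Q_n$ has nodes $A_k,B_k$ for $1\le k\le n-1$ and two end nodes $e,f$, with arrows
\begin{equation}
\begin{gathered}
B_k\Rightarrow A_k\,,\qquad A_k\to B_{k\pm1}\,,\\
A_1\to e\to B_1\,,\qquad A_{n-1}\to f\to B_{n-1}\,.
\end{gathered}
\end{equation}
For $n=3$ we also write $(A_1,B_1,A_2,B_2)=(a,b,c,d)$, as in~\cite{KSVY}. The \emph{twist} mutates every $B_k$ and then exchanges the names $A_k$ and $B_k$.

The twist preserves the quiver. Indeed, mutation at $B_k$ reverses the arrows at $B_k$ and adds two arrows $j\to A_k$ for each arrow $j\to B_k$. The added arrows between $A_k$ and $A_{k+1}$ cancel each other, and those from an end node reverse its arrow with $A_k$. Renaming restores the original arrows.

Set $A_0=B_0=e$ and $A_n=B_n=f$. After $t$ twists the variables are $(A_k,B_k)=(R_k(t),R_k(t-1))$, where $R_0=e$, $R_n=f$ and
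\begin{equation}
\label{eq:Qsystem}
R_k(t{+}1)R_k(t{-}1)=R_k(t)^2+R_{k-1}(t)R_{k+1}(t)\,.
\end{equation}

The $\cX$-coordinate of a node is the product of the variables on its incoming arrows divided by the product on its outgoing arrows. It is convenient to introduce the weights
\begin{equation}
\alpha_k=\frac{A_kB_{k-1}}{A_{k-1}B_k}\,,\qquad
\beta_k=\frac{A_{k+1}B_{k-1}}{A_kB_k}\,,
\end{equation}
for $1\le k\le n$ and $1\le k\le n-1$ respectively. They satisfy $\alpha_1\cdots\alpha_n=1$ and
\begin{equation}
\label{eq:Xweights}
X_{B_k}=\frac{\beta_k}{\alpha_k}\,,\qquad
X_{A_k}=\frac{\alpha_{k+1}}{\beta_k}\,.
\end{equation}
Specifying the $\cX$-coordinates is therefore the same as specifying $(\alpha_1,\beta_1,\alpha_2,\dots,\alpha_n)$ up to a common scale.

Define polynomials by $T_{n+1}=1$, $T_n=x-\alpha_n$ and
\begin{equation}
\label{eq:T}
T_k=(x-\alpha_k)\,T_{k+1}-x\beta_k\,T_{k+2}\,.
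\end{equation}
This is the three-term recursion of the relativistic Toda chain~\cite{KMZ}. We write $p=T_1$ and $q=T_2$, denote the roots of $p$ by $\lambda_1,\dots,\lambda_n$, and put $\Delta_i=\prod_{j\ne i}(\lambda_i-\lambda_j)$. The product of the roots is 1. Rescaling all weights rescales all roots, so the ratios $\lambda_i/\alpha_k$ depend only on the $\cX$-coordinates.

We claim that $p$ is invariant under the twist and that
\begin{equation}
\label{eq:solution}
R_1(t)=\sum_{i=1}^n\omega_i\lambda_i^t\,,\qquad
\omega_i=A_1\frac{q(\lambda_i)}{\Delta_i}\,.
\end{equation}
It suffices to prove this for positive initial variables.

In that domain the roots of $T_k$ are positive, simple and strictly interlaced by those of $T_{k+1}$. This follows by descending induction on $k$. If $\gamma_1>\dots>\gamma_m$ are the roots of $T_{k+1}$, then $T_k(\gamma_j)=-\gamma_j\beta_kT_{k+2}(\gamma_j)$ has sign $(-1)^j$, while $T_k$ is monic and $T_k(0)$ has sign $(-1)^{m+1}$. Hence we may order $\lambda_1>\dots>\lambda_n>0$, and every $\omega_i$ is positive.

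Now mark quantities after one twist by a hat, and set $\xi_k=\beta_k/\alpha_k$ with $\xi_0=\xi_n=0$. From $\hat A_k=A_k^2(1+\xi_k)/B_k$ and $\hat B_k=A_k$ we get
\begin{equation}
\hat\alpha_k=\alpha_k\frac{1+\xi_k}{1+\xi_{k-1}}\,,\qquad
\hat\beta_k=\xi_k\hat\alpha_{k+1}\,.
\end{equation}
Define $S_{n+1}=1$ and, for $1\le k\le n$,
\begin{equation}
S_k=\frac{T_k+x\xi_{k-1}T_{k+1}}{1+\xi_{k-1}}\,.
\end{equation}
Then~(\ref{eq:T}) reads $T_k=xT_{k+1}-\alpha_k(1+\xi_k)S_{k+1}$, so that
\begin{equation}
\label{eq:S}
S_k=xT_{k+1}-\hat\alpha_kS_{k+1}\,.
\end{equation}
For $k<n$, use~(\ref{eq:S}) at $k+1$ to eliminate $xT_{k+2}$ from the definition of $S_{k+1}$. This gives $T_{k+1}=S_{k+1}-\hat\beta_kS_{k+2}$. Substituting it into~(\ref{eq:S}) shows that the $S_k$ obey the hatted form of~(\ref{eq:T}), and so $S_k=\hat T_k$.

In particular $\hat p=S_1=p$. Since $\hat\alpha_1=\hat A_1/A_1$, the case $k=1$ of~(\ref{eq:S}) becomes
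\begin{equation}
\frac{\hat A_1\hat q}{p}=x\,\frac{A_1q}{p}-A_1\,.
\end{equation}
The residues of $A_1q/p$ are the $\omega_i$, and they sum to $A_1$. The last equation says that each twist multiplies $\omega_i$ by $\lambda_i$, which proves~(\ref{eq:solution}).

The other variables follow as in~\cite{DFK}. By the Desnanot--Jacobi identity, (\ref{eq:Qsystem}) implies
\begin{equation}
\label{eq:Hankel}
R_k(t)=e^{1-k}\det\big[R_1(t{+}i{+}j{-}k{-}1)\big]_{i,j=1}^k
\end{equation}
for $1\le k\le n$. The Cauchy--Binet formula turns this into
\begin{equation}
\label{eq:Rk}
R_k(t)=e^{1-k}\sum_{|I|=k}\,\prod_{i\in I}\omega_i\lambda_i^{t-k+1}
\prod_{\substack{i,j\in I\\ i<j}}(\lambda_i-\lambda_j)^2 .
\end{equation}
Dividing the case $k=n-1$ by $R_n=f$ gives
\begin{equation}
\label{eq:dual}
R_{n-1}(t)=\sum_{i=1}^n\widetilde\omega_i\lambda_i^{-t}\,,\qquad
\widetilde\omega_i=\frac{ef\,\lambda_i^{n-2}}{\omega_i\,\Delta_i^2}\,.
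\end{equation}
The differences of roots cancel in the ratio
\begin{equation}
\label{eq:inout}
\frac{\omega_i}{\widetilde\omega_i}=\frac{A_1^2\,q(\lambda_i)^2}{ef\,\lambda_i^{n-2}}\,,
\end{equation}
which for $n=2$ is the square root letter of~\cite{DFGK}.

Finally, $p$ has Galois group $S_n$ over the field of the initial variables. Consider its $n-1$ nonconstant coefficients together with $e$ and $R_1(0),\dots,R_1(n-1)$. These $2n$ quantities determine every $R_1(t)$ through a linear recursion, and then determine the $2n$ initial variables rationally through~(\ref{eq:Hankel}). They are therefore independent generators of the field, so $p$ is the generic polynomial whose roots have product 1.

\section{Sextic Letters from Cluster Algebras}

Call the part of $Q_n$ formed by the $A_k$ and $B_k$ a \emph{block}. Its left end is the pair $(A_1,B_1)$ and its right end is $(A_{n-1},B_{n-1})$. Take several blocks and add mutable nodes, which we call \emph{links}. Attaching a link $g$ to an end $(A,B)$ means drawing $A\to g\to B$. A link may be attached to several ends, or twice to one end. We also give each link a frozen node $m_g\to g$, so that
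\begin{equation}
\label{eq:Xg}
X_g=m_g\prod\frac{A}{B}\,,
\end{equation}
with one factor per attachment.

The $\cX$-coordinates of the mutable nodes can take arbitrary nonzero values. Within a block they are monomials whose exponent matrices in the $A_k$ and in the $B_k$ are, up to sign, the invertible Cartan matrix of $\mathrm{SL}_n$. The $X_g$ can then be adjusted using the $m_g$.

The argument of the previous section shows that twisting any one block preserves the whole quiver. No arrows appear between links, because all links point into the mutated nodes. Each block obeys~(\ref{eq:Qsystem}), with $e$ and $f$ replaced by the products of the links at its two ends.

Now twist all blocks $t$ times, starting from positive variables, and let $t\to\infty$. By~(\ref{eq:Rk}), $X_{B_k}\to0$ and $X_{A_k}\to\infty$. By~(\ref{eq:solution}) and~(\ref{eq:dual}), the ratio $A/B$ goes from $\alpha_1$ to $\lambda_1$ at a left end, and from $1/\alpha_n$ to $1/\lambda_n$ at a right end. The links are thus the only nodes with finite nonzero limits, and
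\begin{equation}
\label{eq:limit}
X_g^\infty=X_g\prod_{\text{left}}\frac{\lambda_1}{\alpha_1}\prod_{\text{right}}\frac{\alpha_n}{\lambda_n}\,.
\end{equation}
This is an algebraic function of the initial $\cX$-coordinates. Its other branches are obtained by permuting the roots within each block. As in~\cite{KSVY}, we continue away from the positive domain and keep all branches. The letters that we associate to the seed are
\begin{equation}
\label{eq:rule}
\big\{X_j,\ 1+X_j,\ X_g^\infty,\ 1+X_g^\infty\big\}\,,
\end{equation}
where $j$ runs over all mutable nodes and $g$ over all links.

Suppose that $g$ joins the left ends of two different blocks, of types $Q_n$ and $Q_{n'}$. Then $X_g^\infty$ has the $nn'$ distinct branches $m_g\lambda_i\lambda'_j$. The two blocks depend on disjoint sets of $\cX$-coordinates, so the Galois group is $S_n\times S_{n'}$ and $1+X_g^\infty$ has degree $nn'$. Joining $Q_3$ to $Q_2$ gives sextic letters.

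These letters can also be read off from the growth of cluster variables, in the manner of~\cite{DFGK,KSVY}. Twisting the two blocks $t$ and $t'$ times and then mutating $g$ produces the cluster variable
\begin{multline}
\frac{m_gR_1(t)R_1'(t')+R_1(t{-}1)R_1'(t'{-}1)}{g}\\
=\sum_{i,j}C_{ij}\,\lambda_i^{t}\,(\lambda'_j)^{t'}\,,
\end{multline}
with coefficients
\begin{equation}
\label{eq:C}
C_{ij}=\frac{\omega_i\,\omega'_j}{g\,\lambda_i\lambda'_j}\,\big(1+m_g\lambda_i\lambda'_j\big)\,.
\end{equation}
Only the factors $1+X_g^\infty$ survive in the cross-ratio $C_{11}C_{22}/(C_{12}C_{21})$.

\section{The Alphabet of the E${}^4$C}

Let the detectors sit at points $z_1,\dots,z_4$ of the complex plane. Write $z_{ij}=z_i-z_j$, $\zeta_{ij}=|z_{ij}|^2$, $Z=z_{12}/z_{13}$ and $W=z_{42}/z_{43}$. Then
\begin{equation}
\label{eq:kin}
\begin{gathered}
|Z|^2=\frac{\zeta_{12}}{\zeta_{13}}\,,\quad
|1-Z|^2=\frac{\zeta_{23}}{\zeta_{13}}\,,\quad
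|W|^2=\frac{\zeta_{24}}{\zeta_{34}}\,,\\
|1-W|^2=\frac{\zeta_{23}}{\zeta_{34}}\,,\qquad
|Z-W|^2=\frac{\zeta_{14}\zeta_{23}}{\zeta_{13}\zeta_{34}}\,.
\end{gathered}
\end{equation}
We treat $Z,\Zb,W,\Wb$ as independent variables.

The cubic roots of~\cite{CMSYZ} are $-u_1,-u_2,-u_3$, where
\begin{equation}
\begin{gathered}
\textstyle\sum_i u_i^{\pm1}=Z^{\pm1}+\Zb^{\pm1}+W^{\pm1}+\Wb^{\pm1}-1\,,\\
u_1u_2u_3=|Z|^2|W|^2\,.
\end{gathered}
\end{equation}
The polynomial $P(y)=\prod_i(y-u_i)$ is symmetric under $Z\leftrightarrow W$, $\Zb\leftrightarrow\Wb$. Comparing coefficients shows that
\begin{multline}
\label{eq:P}
P(y)=(y-|W|^2)(y-Z)(y-\Zb)\\
+|1-W|^2\,y\,(y-|Z|^2)\,.
\end{multline}

We take from~\cite{CMSYZ} that the symbol of the leading-order collinear E${}^4$C is drawn from the following letters and their images under the $S_4$ that permutes the detectors:
\begin{equation}
\label{eq:alphabet}
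\begin{gathered}
Z,\quad \Zb,\quad 1-Z,\quad 1-\Zb,\quad 1-|Z|^2,\quad Z-\Zb,\\
W\Zb-\Wb Z,\quad W\Zb-\Wb,\quad Z\Wb-W,\\
1-W-\Wb+Z\Wb,\quad 1-W-\Wb+W\Zb,\\
|Z|^2-|W|^2,\quad Z-|W|^2,\quad \Zb-|W|^2,\\
\frac{u_i}{u_j}\,,\quad
\frac{u_i-|W|^2}{u_j-|W|^2}\,,\quad
\frac{u_i-W}{u_j-W}\,\frac{u_j-\Wb}{u_i-\Wb}\,.
\end{gathered}
\end{equation}
By the span of a set of letters we mean the $\mathbb{Q}$-span of their $d\log$ forms. Let $\cA$ be the span of~(\ref{eq:alphabet}) and its $S_4$ images.

We first simplify the generators. The space $\cA$ is also spanned by the $S_4$ images of
\begin{subequations}
\label{eq:gens}
\begin{gather}
\frac{z_{ij}}{z_{kl}}\,,\quad Z-|W|^2,\quad Z-\Zb W,\quad 1-Z\Wb,\label{eq:gensA}\\
1-|Z|^2,\ \ |Z|^2-|W|^2,\ \ Z-\Zb,\ \ Z\Wb-\Zb W,\label{eq:gensB}\\
u_i\,,\quad u_i-|Z|^2,\quad u_i-Z,\quad u_i-\Zb,\label{eq:gensC}
\end{gather}
\end{subequations}
where (\ref{eq:gensA}) is understood to include complex conjugates.

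To see this, note that the images of $Z$ are the ratios $z_{ij}/z_{ik}$. They include $1-Z$, and they generate all $z_{ij}/z_{kl}$. The transposition $(14)$ exchanges $Z$ and $W$, so it sends $Z-\Zb W$ to $W-Z\Wb$. The transposition $(24)$ acts by
\begin{equation}
Z\mapsto\frac{Z-W}{1-W}\,,\qquad W\mapsto\frac{W}{W-1}\,,
\end{equation}
so it sends $1-Z\Wb$ to $(1-W-\Wb+Z\Wb)/|1-W|^2$. Up to $S_4$, the first four lines of~(\ref{eq:alphabet}) are therefore equivalent to~(\ref{eq:gensA}) and~(\ref{eq:gensB}).

The last line of~(\ref{eq:alphabet}) consists of monomials in the $(14)$ images of~(\ref{eq:gensC}). For the converse, evaluate~(\ref{eq:P}) to obtain
\begin{equation}
\label{eq:norms}
\begin{aligned}
P(0)&=-|Z|^2|W|^2\,,\\
P(|Z|^2)&=|Z|^2|1-Z|^2\,(|Z|^2-|W|^2)\,,\\
P(Z)&=Z^2(1-\Zb)\,|1-W|^2\,,
\end{aligned}
\end{equation}
and similarly $P(|W|^2)$ and $P(\Zb)$. All of these lie in $\cA$. Let $\phi_i$ be any one of $u_i$, $u_i-|Z|^2$, $u_i-|W|^2$ and $(u_i-Z)/(u_i-\Zb)$. The ratios $\phi_i/\phi_j$ lie in $\cA$ by~(\ref{eq:alphabet}), and the product $\phi_1\phi_2\phi_3$ lies in $\cA$ by~(\ref{eq:norms}). Hence so does each $\phi_i$. Lastly, $P(u_i)=0$ gives
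\begin{equation}
(u_i-Z)(u_i-\Zb)=-|1-W|^2\,\frac{u_i\,(u_i-|Z|^2)}{u_i-|W|^2}\,.
\end{equation}
Both the product and the ratio of $u_i-Z$ and $u_i-\Zb$ are thus in $\cA$, and so each factor is. This establishes~(\ref{eq:gens}).

\section{A Seed for the E${}^4$C}

Our quiver $\cQ$ has one block of type $Q_3$ and two of type $Q_2$,
\begin{equation}
b\Rightarrow a\to d\Rightarrow c\to b\,,\qquad b'\Rightarrow a'\,,\qquad b''\Rightarrow a''\,,
\end{equation}
and seven links,
\begin{equation}
\begin{gathered}
\{a,a'\}\to e\to\{b,b'\}\,,\qquad c\to f\to d\,,\\
\{a',a''\}\to g\to\{b',b''\}\,,\\
a'\to h'\to b'\,,\qquad a''\to h''\to b''\,,\\
a'\Rightarrow\ell'\Rightarrow b'\,,\qquad a''\Rightarrow\ell''\Rightarrow b''\,.
\end{gathered}
\end{equation}
We regard $f$ as attached to a right end and all other links as attached to left ends. The full subquiver on $a,b,c,d,e,f$ is $Q_3$.

We evaluate the $\cX$-coordinates at
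\begin{equation}
\label{eq:Xvalues}
\begin{gathered}
X_a=X_{a'}=-\frac{\zeta_{13}}{\zeta_{23}}\,,\qquad
X_b=X_{b'}=-\frac{\zeta_{23}}{\zeta_{12}}\,,\\
X_c=-\frac{\zeta_{24}}{\zeta_{23}}\,,\qquad
X_d=-\frac{\zeta_{23}}{\zeta_{34}}\,,\\
X_{a''}=-\frac{\zeta_{12}\zeta_{34}}{\zeta_{14}\zeta_{23}}\,,\qquad
X_{b''}=-\frac{\zeta_{14}\zeta_{23}}{\zeta_{13}\zeta_{24}}\,,\\
X_e=X_{\ell'}=-\frac{\zeta_{12}}{\zeta_{13}}\,,\qquad
X_f=\frac{1}{X_{\ell''}}=-\frac{\zeta_{12}\zeta_{34}}{\zeta_{13}\zeta_{24}}\,,\\
X_g=X_{h'}=X_{h''}=-\frac{\zeta_{24}}{\zeta_{34}}\,.
\end{gathered}
\end{equation}
These data are monomials, so every root below is created by the mutation sequence. Let $\cL$ be the span of the letters~(\ref{eq:rule}) of $\cQ$ at the point~(\ref{eq:Xvalues}), together with their $S_4$ images. Our main result is
\begin{equation}
\label{eq:main}
\boxed{\ \cL=\cA\,.\ }
\end{equation}

To prove it we first find the roots of the three blocks. By~(\ref{eq:Xweights}) and~(\ref{eq:kin}), their weights $(\alpha_1,\beta_1,\alpha_2,\dots)$ are proportional to
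\begin{equation}
\label{eq:weights}
\begin{gathered}
\big(|Z|^2,\,-|1-Z|^2,\,1,\,-|1-W|^2,\,|W|^2\big)\,,\\
\big(|Z|^2,\,-|1-Z|^2,\,1\big)\,,\\
\big(|W|^2,\,-|Z-W|^2,\,|Z|^2\big)\,.
\end{gathered}
\end{equation}
The ratios in~(\ref{eq:limit}) are scale invariant, so we may use these normalizations, writing $y$ for the rescaled $x$. The polynomials $p$ of the two small blocks are
\begin{multline}
\label{eq:quad1}
(y-|Z|^2)(y-1)+y|1-Z|^2\\
=(y-Z)(y-\Zb)
\end{multline}
and
\begin{multline}
\label{eq:quad2}
(y-|W|^2)(y-|Z|^2)+y|Z-W|^2\\
=(y-Z\Wb)(y-\Zb W)\,.
\end{multline}
For the large block, (\ref{eq:T}) gives $q=(y-W)(y-\Wb)$ and
\begin{equation}
p=(y-|Z|^2)\,q+|1-Z|^2\,y\,(y-|W|^2)=P(y)\,,
\end{equation}
by~(\ref{eq:P}) with $Z$ and $W$ exchanged. (The point of $Q_3$ used in~\cite{KSVY} has $\alpha\propto(|Z|^{-2},1,|W|^{-2})$ and $\lambda_i\propto1/u_i$. It is the image of ours under $z_2\leftrightarrow z_3$.)

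Each attachment therefore contributes to~(\ref{eq:limit}) a factor
\begin{equation}
\begin{aligned}
(a,b)&:\ u_i/|Z|^2\,, &\quad (a',b')&:\ 1/Z\ \text{or}\ 1/\Zb\,,\\
(c,d)&:\ |W|^2/u_i\,, &\quad (a'',b'')&:\ Z/W\ \text{or}\ \Zb/\Wb\,.
\end{aligned}
\end{equation}
Multiplying out gives Table~\ref{tab:limits}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccc}
link & $-X$ & $-X^\infty$ & numerator of $1+X^\infty$\\
\hline
$e$ & $|Z|^2$ & $u_i/Z$ & $Z-u_i$\\
$f$ & $|Z|^2/|W|^2$ & $|Z|^2/u_i$ & $u_i-|Z|^2$\\
$g$ & $|W|^2$ & $W$ & $1-W$\\
 & & $\Zb W/Z$ & $Z-\Zb W$\\
$h'$ & $|W|^2$ & $|W|^2/Z$ & $Z-|W|^2$\\
$h''$ & $|W|^2$ & $Z\Wb$ & $1-Z\Wb$\\
$\ell'$ & $|Z|^2$ & $\Zb/Z$ & $Z-\Zb$\\
$\ell''$ & $|W|^2/|Z|^2$ & $\Zb W/(Z\Wb)$ & $Z\Wb-\Zb W$
\end{tabular}
\end{ruledtabular}
\caption{Limits of the seven links, with $i=1,2,3$. The remaining branches are obtained by exchanging $(Z,W)$ with $(\Zb,\Wb)$.}
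\label{tab:limits}
\end{table}

We can now check that $\cL\subseteq\cA$. Every $X_j$ is a signed monomial in~(\ref{eq:gensA}). Every $1+X_j$ has the form $1-\zeta_{ij}/\zeta_{ik}$ or $1-\zeta_{ij}\zeta_{kl}/(\zeta_{ik}\zeta_{jl})$ with distinct indices. These are $S_4$ images of $1-|Z|^2$ and of $1-|Z|^2/|W|^2$. By the table, every $X^\infty$ and every $1+X^\infty$ is a signed monomial in~(\ref{eq:gens}).

Conversely, $X_g^\infty$ gives $W$ and $\Wb$, whose images generate all $z_{ij}/z_{kl}$ and their conjugates. Then $X_f^\infty$ gives the $u_i$. All denominators in the table now lie in $\cL$, so all its numerators do too. The two remaining generators, $1-|Z|^2$ and $|Z|^2-|W|^2$, come from $1+X_e$ and $1+X_f$. Thus $\cL$ contains all of~(\ref{eq:gens}), and~(\ref{eq:main}) is proved.

The sextic letters come from the node $e$. With a suitable labeling of the roots, the coefficients~(\ref{eq:C}) for this node satisfy
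\begin{equation}
\frac{C_{11}C_{22}}{C_{12}C_{21}}=\frac{u_1-Z}{u_2-Z}\,\frac{u_2-\Zb}{u_1-\Zb}\,,
\end{equation}
which is the $(14)$ image of the last letter of~(\ref{eq:alphabet}). The differences $u_i-u_j$ appear nowhere in the table.

The result is unchanged if we also admit the growth rates $\lambda_i$ and, within each block, the ratios of~(\ref{eq:inout}) for different $i$. Indeed, the values of $q$ at the roots are $(u_i-W)(u_i-\Wb)$ for the large block, and $Z-1$, $Z(\Wb-\Zb)$ and their conjugates for the small ones. These and the roots themselves all lie in $\cA$.

\section{Mathematical Discussion}

\subsection{Why $Q_3$ must be enlarged}

Equality of spans is stronger than the matching of factors in~\cite{KSVY}, even for the cubic letters. Consider the explicit formulas given there for $a,b,c,d$, the growth rates and the six asymptotic coefficients, with $v=|W|^2$ and constant $e,f$. In each of them the exponents of $u_i-v$ and $u_ju_k-v$, where $\{i,j,k\}=\{1,2,3\}$, have a sum that is independent of $i$. No monomial in these quantities can therefore equal the letter $(u_1-v)/(u_2-v)$. In $\cQ$, the link $f$ isolates letters of this type.

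Using other mutation sequences of $Q_3$ cannot give the whole alphabet either. More generally, \emph{let $\Sigma$ be any set of nonzero algebraic functions of $X_a,X_b,X_c,X_d$ that contains all branches of its members. At the point~(\ref{eq:Xvalues}), the span of the $S_4$ images of $\Sigma$ is not $\cA$.}

Suppose that it were. The letter $Z\Wb-\Zb W$ vanishes on the irreducible hypersurface $H$ where the cross-ratio $Z/W$ of the four detectors equals its conjugate. Since $H$ is $S_4$ invariant, some member of $\Sigma$ must have a zero or pole over $H$. The exchange $W\leftrightarrow\Wb$ fixes $X_a,X_b,X_c,X_d$. Some branch of the same function then has a zero or pole over
\begin{equation}
H'=\{ZW=\Zb\,\Wb\}\,.
\end{equation}
We get a contradiction by showing that no $S_4$ image of~(\ref{eq:gens}) has one.

The hypersurface $H'$ is irreducible and invariant under complex conjugation. No irreducible factor of a letter in~(\ref{eq:gensA}) defines a conjugation-invariant hypersurface, and $S_4$ commutes with conjugation. This excludes~(\ref{eq:gensA}).

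For~(\ref{eq:gensB}), take the parallelogram $(z_1,z_2,z_3,z_4)=(0,3,1+i,4+i)$. It has $ZW=1$, so it lies on $H'$. Its squared distances are
\begin{equation}
\zeta_{12}=\zeta_{34}=9,\ \ \zeta_{13}=\zeta_{24}=2,\ \ \zeta_{23}=5,\ \ \zeta_{14}=17 .
\end{equation}
None of its four triangles is isosceles or degenerate, the three products $\zeta_{ij}\zeta_{kl}$ are distinct, and the vertices are not concyclic. Every image of~(\ref{eq:gensB}) is therefore finite and nonzero at this point.

Finally, the letters~(\ref{eq:gensC}) are integral over $\mathbb{C}[Z,\Zb,W,\Wb]$, and their norms~(\ref{eq:norms}) are monomials in the letters just treated. They have zeros and poles only where those letters do. This completes the proof.

\subsection{Realizing the blocks as cuts}

The collinear correlator is an integral over energy fractions $x_i$. Its denominators are $x_I=\sum_{i\in I}x_i$ and $s_I=\sum_{i<j\in I}x_ix_j\zeta_{ij}$ for intervals $I$~\cite{CMSYZ}. Put $x_2=1$ and $x_3=-y$. The cuts $s_{123}=0$ and $s_{234}=0$ give, respectively,
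\begin{equation}
x_1=-\frac{y\,|1-Z|^2}{y-|Z|^2}\,,\qquad
x_4=-\frac{y\,|1-W|^2}{y-|W|^2}\,.
\end{equation}
In particular $y$ is a coordinate on the conic $s_{123}=0$. On this conic, (\ref{eq:quad1}) and~(\ref{eq:quad2}) give
\begin{equation}
\begin{aligned}
x_{123}&=-\frac{(y-Z)(y-\Zb)}{y-|Z|^2}\,,\\
s_{1234}&=-x_4\,\zeta_{34}\,\frac{(y-Z\Wb)(y-\Zb W)}{y-|Z|^2}\,.
\end{aligned}
\end{equation}
Imposing $s_{234}=0$ as well, we recover the origin of the cubic identified in~\cite{CMSYZ}:
\begin{equation}
\label{eq:cut}
x_{1234}=-\frac{P(y)}{(y-|Z|^2)(y-|W|^2)}\,.
\end{equation}
The growth rates of our three blocks are thus, up to normalization, the solutions of three cuts on a single conic.

The conic also carries the points $y=1$, $|Z|^2$ and $|W|^2$, where $x_2+x_3=0$, $x_1=\infty$ and $x_4=\infty$. Every $-X^\infty$ in Table~\ref{tab:limits} is a ratio of two of these ten values of $y$. Each letter $1+X^\infty$ therefore vanishes when two marked points of the conic collide.

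\subsection{Five points}

In~\cite{HJYZ}, roots of degree 6 were found on the cut
\begin{equation}
s_{123}=s_{234}=s_{12345}=x_{12345}=0
\end{equation}
of the five-point integrand. They are described by two copies of $Q_3$. When $x_{12345}=0$ we have
\begin{equation}
s_{12345}=-\Big(\sum_{i\le4}x_iz_{i5}\Big)\Big(\sum_{i\le4}x_i\bar z_{i5}\Big)\,.
\end{equation}
On the branch where the first factor vanishes, put $\tilde x_i=x_iz_{i5}$ and $\tilde\zeta_{ij}=\zeta_{ij}/(z_{i5}z_{j5})$. The forms $s_{123}$ and $s_{234}$ keep their shape in these variables, and the linear condition becomes $\tilde x_{1234}=0$. This is the four-point cut~(\ref{eq:cut}), whose derivation holds for arbitrary values of the five $\zeta_{ij}$ involved.

The three solutions for $-\tilde x_3/\tilde x_2$ are therefore proportional to the growth rates of $Q_3$ at
\begin{equation}
\begin{aligned}
X_a&=-\frac{\zeta_{13}z_{25}}{\zeta_{23}z_{15}}\,, &\quad
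X_b&=-\frac{\zeta_{23}z_{15}}{\zeta_{12}z_{35}}\,,\\
X_c&=-\frac{\zeta_{24}z_{35}}{\zeta_{23}z_{45}}\,, &\quad
X_d&=-\frac{\zeta_{23}z_{45}}{\zeta_{34}z_{25}}\,.
\end{aligned}
\end{equation}
The conjugate branch gives the other three solutions.

\section{Outlook}

We have shown that the rule~(\ref{eq:rule}), applied to one seed with monomial $\cX$-coordinates, reproduces the alphabet of the leading-order collinear E${}^4$C with no letter missing and none added.

Two features of the construction still need an explanation. First, the 15 $\cX$-coordinates are restricted to a four-dimensional locus. We proved that $Q_3$ is too small, but not that $\cQ$ is minimal. Second, the blocks come from cuts of the integrand, but we chose the links by comparison with the known alphabet. A Landau analysis that determines which collisions on the conic are singular would make the construction predictive.

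The five-point correlator would be a natural test of such a rule. Our statement there concerns only the solutions of one cut, and the full correlator also involves elliptic curves~\cite{HJYZ}. It also remains open whether the roots of $Q_n$ with $n\ge4$ occur in any energy correlator.

\end{document}
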